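\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\val}{\mathit{val}}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{A Linear-Time $(4/5-\eps)$-Approximation Algorithm for the Maximum Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section{Introduction}

In the Symmetric Maximum Traveling Salesman Problem (Max TSP) every pair of $n$ vertices has a nonnegative weight, and the goal is a heaviest tour, that is, a heaviest cycle through all the vertices. We denote its weight by $\opt$. The input lists $m$ pairs with their weights, and all other pairs have weight $0$. In the usual formulation $m=\binom n2$.

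The ratio $\frac23$ was obtained in 1979 by Fisher, Nemhauser and Wolsey \cite{Fish}, and $\frac34$ in 1984 by Serdyukov \cite{Ser}. Hassin and Rubinstein \cite{HR} came arbitrarily close to $\frac{25}{33}$ with a randomized algorithm, and Chen, Okamoto and Wang \cite{Chen} reached $\frac{61}{81}$ deterministically. In 2008 Paluch, Mucha and Madry \cite{PMM} gave a $\frac79$-approximation. The best published ratio is $\frac45$, due to Dudycz, Marcinkowski, Paluch and Rybicki \cite{DMPR}. The algorithms of \cite{Ser,Chen,PMM,DMPR} all run in time $O(n^3)$.

{\bf Related work} Lower ratios are known in the semi-streaming model. Alipour, Farokhnejad and M\"omke \cite{AFM} approach $\frac7{12}$, and Alipour and Nowzari \cite{AN} give an algorithm with two approximate matching computations whose guarantee approaches $\frac23$. Triangle-free $2$-matchings were applied to $(1,2)$-TSP by Papadimitriou and Yannakakis \cite{PY}. For general weights, Bosch-Calvo, Grandoni, Kobayashi and Noguchi \cite{BGKN} recently showed how to find a $(1-\eps)$-approximate triangle-free $2$-matching in time $n^{O(1/\eps)}$. M\"omke \cite{Mom} then gave an exact algorithm, based on a linear program whose size is a polynomial of high degree.

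{\bf Our results}
We raise the ratio of \cite{PMM} to $\frac45-\eps$ and lower the running time to linear. We do not exceed the ratio of \cite{DMPR}. The improvement over that paper is in the running time, which for complete graphs drops from $O(n^3)$ to $O(n^2)$.

\begin{theorem}\label{main}
For every $\eps\in(0,\frac12)$, a tour of expected weight at least $(\frac45-\eps)\opt$ can be computed in time $2^{O(\eps^{-1}\log\eps^{-1})}(n+m)$. A tour of weight at least $(\frac45-\eps)\opt$ can be computed deterministically in time larger by a factor $\log^{O(1)}n$.
\end{theorem}

For fixed $\eps$ the bound $O(n^2)$ is optimal. Indeed, if a single random pair has positive weight, then an algorithm that reads $o(n^2)$ weights includes it in its tour with probability $o(1)$. The same ratio is achieved in the semi-streaming model with a constant number of passes, as we show in the Appendix.

The algorithm has two parts. The first computes an approximate upper bound on $\opt$ and is given in Section \ref{upper}. A {\bf $2$-matching} is a set of pairs of vertices that forms vertex-disjoint paths and cycles.

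\begin{theorem}\label{bound}
For $n\ge6$ we can compute a triangle-free $2$-matching of expected weight at least $(1-\eps)\opt$ in time $2^{O(\eps^{-1}\log\eps^{-1})}(n+m)$. The same weight can be guaranteed deterministically at the cost of a factor $\log^{O(1)}n$ in time.
\end{theorem}

The second part, given in Section \ref{heavy}, turns it into a tour with one matching computation.

\begin{theorem}\label{extract}
Given a triangle-free $2$-matching $A$, we can compute in time $O((n+m)\eps^{-1}\log\eps^{-1})$ a tour of weight at least
$$\tfrac35\,w(A)+\left(\tfrac15-\tfrac1{5n}-\eps\right)\opt.$$
\end{theorem}

Theorem \ref{main} follows by applying both theorems with $\eps/2$ in place of $\eps$. The resulting ratio is $\frac45-\frac45\eps-\frac1{5n}$, which is at least $\frac45-\eps$ when $n\ge\max\{6,1/\eps\}$. Smaller instances are solved by trying all tours.

The main new tool is Lemma \ref{wiring}, proved in Section \ref{tr}. It splits every vertex in two, so that the current solution and an optimal tour both become ordinary matchings and no matching in their union yields a triangle. This reduces the search for improvements to approximate maximum weight matching.

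For comparison, the scheme of \cite{BGKN} enumerates short alternating trails and applies them one at a time. Its analysis builds on the decomposition theorem of Kobayashi and Noguchi \cite{KN}, and one of its reduction steps also splits a vertex. M\"omke \cite{Mom} uses a decomposition in which any collection of parts may be switched together. These are the closest predecessors of Lemma \ref{wiring}. We need the parts to be determined by a splitting of the vertices alone, because this lets a matching algorithm that knows nothing about triangles apply many of them at once.

\section{Upper bound}\label{upper}

Let $V$ be the set of vertices and $E$ the set of listed pairs. We call any pair of vertices an edge. For a set of edges $S$, we write $w(S)$ for its weight and $V(S)$ for the set of its endpoints. Symmetric difference is denoted by $\oplus$.

Any collection of vertex-disjoint paths can be completed to a tour in time $O(n)$, so it weighs at most $\opt$. Deleting the lightest edge of each cycle shows that a triangle-free $2$-matching weighs at most $\frac43\opt$. We will use the following result as a black box.

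\begin{fact}[Duan and Pettie \cite{DP}]\label{dp}
In a graph with $m'$ edges, a matching of weight at least $1-\delta$ times the maximum can be found deterministically in time $O(m'\delta^{-1}\log\delta^{-1})$.
\end{fact}

\begin{definition}
Each vertex $v$ has two {\bf ports} $v^1$ and $v^2$. To {\bf wire} an edge $uv$ means to replace it with one of the four edges $u^iv^j$. Three wired edges form a {\bf passable triangle} if they come from a triangle on $V$ and no two of them share a port. A set of wired edges is {\bf safe} if it contains no passable triangle and no two of its members come from the same edge.
\end{definition}

Every $2$-matching can be wired so that it becomes a matching on the ports. Conversely, the definition immediately gives

\begin{fact}\label{safe}
A matching on the ports that is contained in a safe set corresponds to a triangle-free $2$-matching of the same weight.
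\end{fact}

\begin{lemma}\label{wiring}
Let $A$ be a triangle-free $2$-matching and $T$ a tour, where $n\ge6$. Suppose that no five vertices span more than eight edges of $A\oplus T$. Then the edges of $A\cup T$ can be wired, each once, so that the resulting set is safe and both $A$ and $T$ are matchings on the ports.
\end{lemma}

The proof is given in Section \ref{tr}. The assumption about five vertices is easy to arrange. Call $A$ {\bf tidy} if each of its $5$-cycles is a heaviest $5$-cycle on its vertex set. In time $O(n+m)$ we can make $A$ tidy without decreasing its weight.

\begin{lemma}\label{tidy}
If $A$ is a tidy triangle-free $2$-matching and $n\ge6$, then some optimal tour satisfies the assumption of Lemma \ref{wiring}.
\end{lemma}

\begin{proof}
Take an optimal tour $T$ that has as many edges in common with $A$ as possible. Suppose that five vertices span at least nine edges of $A\oplus T$. At most four of these belong to $T$ and at most five to $A$. Hence $A$ has a $5$-cycle on these vertices and $T$ contains four of its five chords. We can name the vertices so that the cycle is $(0,1,2,3,4)$ and $T$ contains the path $(0,2,4,1,3)$.

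The cycle $(0,1,4,3,2)$ is not heavier than $(0,1,2,3,4)$, so $w(02)+w(14)\le w(04)+w(12)$. Replacing the path with $(0,4,2,1,3)$ therefore gives an optimal tour that has more edges in common with $A$, a contradiction.
\end{proof}

\subsection{Short improvements}

Put $\ell=\lceil3/\eps\rceil$ and $k=24\ell$. The {\bf gap} of a triangle-free $2$-matching $A$ is
$$\Delta(A)=\max\{0,\,(1-1/\ell)\opt-w(A)\}.$$
Let $A$ be tidy and wired as a matching in an arbitrary way. Take the tour $T$ from Lemma \ref{tidy} and the wiring from Lemma \ref{wiring}. After exchanging the names of the two ports at some vertices, this wiring agrees with the given wiring of $A$. The tour $T$ is used only in the analysis.

On the ports, $A\oplus T$ consists of disjoint alternating paths and cycles, which we shorten in the usual way. In each component that has at least $\ell$ edges of $T$, divide these edges into blocks of between $\ell$ and $2\ell-1$ consecutive ones, and delete the lightest edge of every block. The components that remain are called {\bf pieces}. A piece has fewer than $4\ell$ edges of $T$.

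By {\bf applying} a piece $P$ we mean replacing $A$ with $A\oplus P$. This changes the weight by $g(P)=w(P\cap T)-w(P\cap A)$. Applying any collection of pieces gives a matching on the ports. The deleted edges weigh at most $\opt/\ell$, so
\begin{equation}\label{gains}
\sum_P\max\{0,g(P)\}\ \ge\ \Delta(A).
\end{equation}
Let $S(P)$ consist of $P\cap T$ and all edges of $A$ that share a vertex of $V$ with an edge of $P\cap T$. It has at most $k$ edges and at most $k$ vertices, and it is safe because it is a subset of $A\cup T$.

\subsection{Finding many improvements at once}

We label the vertices at random and guess how the labels are arranged around a piece. Random labels go back to color-coding \cite{AYZ}, and were used to find many short augmentations of a matching by McGregor \cite{McG} and by Gamlath, Kale, Mitrovi\'c and Svensson \cite{GKMS}.

Identify $V$ with $\{0,\dots,n-1\}$ and put $L=2k^2$. Choose $p$ uniformly among the first $4k^2\lceil\log_2n\rceil$ primes, and then $a\in\{1,\dots,p-1\}$ and $b\in\{0,\dots,p-1\}$ uniformly. The {\bf label} of $v$ is
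$$\phi(v)=((av+b)\bmod p)\bmod L.$$
For $u\ne v$, the prime $p$ divides $u-v$ with probability at most $1/(4k^2)$. If it does not, then $\phi(u)=\phi(v)$ with probability at most $1/L$ \cite{CW}. Hence any set of at most $k$ vertices receives distinct labels with probability at least $1-\frac{k^2}2\cdot\frac3{4k^2}>\frac12$.

We regard the labels as vertices, each with two ports. The {\bf image} of a wired edge $u^iv^j$ is $\phi(u)^i\phi(v)^j$. A {\bf template} is a safe set of at most $k$ wired edges on the labels. In particular, each edge of a template joins two different labels. The number of templates is $\tau\le(2L^2+1)^k=2^{O(\ell\log\ell)}$.

\begin{definition}
Let $Q$ be a template. A vertex $v\in V$ is {\bf active} if $Q$ contains the image of every edge of $A$ at $v$. The graph $G_Q$ on the ports of $V$ consists of
\begin{itemize}
\item the wired edges of $A$,
\item all edges $u^iv^j$ such that $uv\in E\setminus A$, both $u$ and $v$ are active, and the image of $u^iv^j$ belongs to $Q$.
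\end{itemize}
Every edge keeps its original weight.
\end{definition}

\begin{lemma}\label{gq}
The edge set of $G_Q$ is safe.
\end{lemma}

\begin{proof}
An edge of $A$ occurs only once. Two wirings of another edge would have two different images in $Q$ between the same two labels, which is impossible.

Suppose that $G_Q$ has a passable triangle. Since $A$ is triangle-free, one of its edges is not in $A$, and so two of its vertices are active. Each of its edges has an active endpoint, and therefore has its image in $Q$. It follows that the three vertices have different labels and that the three images form a passable triangle in $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{progress}
There is a random variable $\xi=\xi(\phi)\in[0,1]$ with $\mathbb E\,\xi\ge\frac12$ such that, for every $\phi$, some graph $G_Q$ has a matching of weight at least $w(A)+\xi\Delta(A)/\tau$.
\end{lemma}

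\begin{proof}
We may assume that $\Delta(A)>0$. Consider only pieces with $g(P)>0$, and call such a piece {\bf good} if the vertices of $S(P)$ have distinct labels. Let $\xi$ be the fraction of the sum in (\ref{gains}) that comes from good pieces. Then $\mathbb E\,\xi\ge\frac12$.

For a good piece $P$, the image of $S(P)$ is an isomorphic copy of $S(P)$, so it is a template $Q(P)$. All endpoints of $P\cap T$ are active for this template. Thus every listed edge of $P\cap T$ belongs to $G_{Q(P)}$.

By (\ref{gains}) there is a template $Q$ such that the good pieces with $Q(P)=Q$ have total gain at least $\xi\Delta(A)/\tau$. Apply all of them and omit the unlisted edges, which have weight $0$. This gives the required matching in $G_Q$.
\end{proof}

The algorithm starts with $A=\emptyset$ and performs $\lceil2\tau\ln\ell\rceil$ rounds of the following form, where $\delta=1/(4\tau\ell)$.
\begin{enumerate}
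\item Make $A$ tidy and wire it as a matching.
\item Choose a new random labeling $\phi$.
\item For every template $Q$, find a $(1-\delta)$-approximate matching in $G_Q$.
\item If the heaviest of these matchings is heavier than $A$, make it the new $A$.
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{bound}.}
By Fact \ref{safe} and Lemma \ref{gq}, $A$ is always a triangle-free $2$-matching, and each approximate matching falls short of the maximum by at most $2\delta\,\opt$. If a round changes $A$ into $A'$, then Lemma \ref{progress} gives
\begin{equation}\label{round}
\Delta(A')\le(1-\xi/\tau)\,\Delta(A)+2\delta\,\opt.
\end{equation}
Hence the expected gap after the last round is at most
$$\Bigl(1-\frac1{2\tau}\Bigr)^{2\tau\ln\ell}\opt+4\tau\delta\,\opt\ \le\ \frac2\ell\,\opt.$$
The expected weight of $A$ is thus at least $(1-3/\ell)\opt\ge(1-\eps)\opt$. Each graph $G_Q$ has at most $n+m$ edges, so by Fact \ref{dp} the total time is $\tau^{O(1)}(n+m)$.

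For the deterministic version, try in every round all $(k\log n)^{O(1)}$ triples $(p,a,b)$ and keep the best result. One of the triples has $\xi\ge\frac12$, so the same estimate holds with certainty.\hfill$\Box$

\section{Extracting a heavy tour}\label{heavy}

Fix a triangle-free $2$-matching $A$. Let $c(v)$ be half of the total weight of the edges of $A$ at $v$, so that $\sum_vc(v)=w(A)$. For $X\subseteq V$ we write $c(X)=\sum_{v\in X}c(v)$. For a cycle $K$ of $A$, let $\mu(K)$ be the weight of its lightest edge. Then $c(v)\ge\mu(K)$ for every vertex $v$ of $K$. An edge {\bf touches} $K$ if it has an endpoint on $K$.

\begin{definition}
A {\bf patch} is a matching $N\subseteq E\setminus A$ on $V$. Its value is
$$\val(N)=w(A)+w(N)-c(V(N))-\sum_{K\text{ not touched by }N}\mu(K).$$
\end{definition}

To insert a patch, we orient $A$ and let each new edge displace the outgoing edges at its endpoints. This way of avoiding cycles is taken from the path-coloring in \cite{DMPR}.

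\begin{lemma}\label{paths}
Given a patch $N$, we can find in time $O(n)$ vertex-disjoint paths of total weight at least $\val(N)$.
\end{lemma}

\begin{proof}
Orient each path and cycle of $A$ in one of its two directions, and delete the outgoing edge, if there is one, of every vertex of $V(N)$. Averaged over the two directions, the weight deleted at $v$ is $c(v)$. Choosing the better direction for each component, we therefore delete weight at most $c(V(N))$. Next delete the lightest edge of every cycle not touched by $N$, and add $N$. The result has weight at least $\val(N)$ and all its degrees are at most $2$.

Every cycle of $A$ has been broken, so a remaining cycle would contain an edge of $N$. After such an edge it must follow at least one edge of $A$, and it follows these edges against their orientation. Each vertex reached in this way has kept its outgoing edge, so it is not in $V(N)$. Thus the cycle never reaches an edge of $N$ again, a contradiction.
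\end{proof}

The next lemma is the place where we use the absence of triangles.

\begin{lemma}\label{five}
Some patch has value at least $\frac35w(A)+\frac15(1-\frac1n)\opt$.
\end{lemma}

\begin{proof}
Let $(v_1,\dots,v_n)$ be an optimal tour whose lightest edge is $v_nv_1$, and let $e_i=v_iv_{i+1}$ for $1\le i<n$. Add two dummy edges of weight $0$ with a single endpoint each: $e_0$ at $v_1$ and $e_n$ at $v_n$.

We color $e_0,e_1,\dots,e_n$ in this order with five colors. The color of $e_0$ is arbitrary. Suppose that $i\ge1$, that $v_i$ lies on a cycle $K$ of $A$, and that some color does not yet occur on an edge touching $K$. Then $e_i$ gets such a color. In all other cases $e_i$ gets any color different from that of $e_{i-1}$.

Consecutive edges always get different colors, so the color classes $C_1,\dots,C_5$ are matchings and every vertex is covered by exactly two of them. Moreover, every class touches every cycle $K$ of $A$. Indeed, when we reach the first vertex of $K$, one color already touches $K$. Each vertex of $K$ then adds a new color as long as one is missing, and $K$ has at least four vertices.

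Consider the patch $N_j=C_j\cap(E\setminus A)$. We claim that every edge $e\in C_j\setminus N_j$ satisfies
\begin{equation}\label{spare}
c(V(e))-w(e)\ \ge\sum_{K\text{ touched by }e}\mu(K).
\end{equation}
If $e\notin A$, then $e$ is unlisted or dummy, so $w(e)=0$ and (\ref{spare}) follows from $c(v)\ge\mu(K)$. If $e\in A$, then the left side is half of the total weight of the edges of $A$ adjacent to $e$. This is nonnegative, and it is at least $\mu(K)$ if $e$ lies on a cycle $K$.

A cycle not touched by $N_j$ is touched by $C_j\setminus N_j$. Summing (\ref{spare}) over $C_j\setminus N_j$, we obtain
$$\val(N_j)\ge w(A)+w(C_j)-c(V(C_j)).$$
The five right sides add up to at least $5w(A)+(1-\frac1n)\opt-2w(A)$, which proves the lemma.
\end{proof}

It remains to find a patch of nearly maximum value. Put $\mu(v)=\mu(K)$ if $v$ lies on a cycle $K$ of $A$, and $\mu(v)=0$ otherwise.

\begin{definition}
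The graph $G'$ is constructed as follows.
\begin{itemize}
\item It contains $V$ and every edge $uv\in E\setminus A$, with the weight
$$w(uv)-c(u)-c(v)+\mu(u)+\mu(v).$$
\item For each cycle $K=(u_1,\dots,u_s)$ of $A$ it contains a gadget with new vertices $d_1,\dots,d_{s-1}$. The vertex $d_i$ is joined to $u_i$ and to $u_{i+1}$ by edges of weight $\mu(K)$.
\end{itemize}
\end{definition}

\noindent{\bf Proof of Theorem \ref{extract}.}
A matching of $G'$ consists of a patch $N$ and some gadget edges. Suppose that $N$ covers a vertex $u_h$ of $K$. Then all vertices of $K$ outside $V(N)$ can be matched in the gadget, by using $u_id_i$ for $i<h$ and $u_id_{i-1}$ for $i>h$. So each vertex of $K$ collects $\mu(K)$, either on its edge of $N$ or on a gadget edge. If $N$ does not touch $K$, then a largest matching in the gadget has $|K|-1$ edges. Hence the heaviest extension of $N$ by gadget edges weighs
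$$\val(N)-w(A)+\sum_K|K|\,\mu(K).$$
This differs from $\val(N)$ by a term that does not depend on $N$ and is not positive. By Lemma \ref{paths} we have $\val(N)\le\opt$, so a maximum weight matching of $G'$ weighs at most $\opt$.

The graph $G'$ has $O(n+m)$ edges. We remove those of negative weight and apply Fact \ref{dp} with $\delta=\eps$. The patch contained in the resulting matching has value within $\eps\,\opt$ of the best possible. Lemmas \ref{five} and \ref{paths} complete the proof.\hfill$\Box$

\medskip
The coloring in Lemma \ref{five} does not extend to six colors, because a $4$-cycle of $A$ that shares three edges with the tour is touched by only five edges of the tour. We leave open whether a ratio above $\frac45$ can be achieved in linear time.

\section{Eliminating triangles}\label{tr}

In this section we prove Lemma \ref{wiring}. Call the edges of $A\setminus T$ {\bf red}, those of $T\setminus A$ {\bf blue}, and those of $A\cap T$ {\bf common}. At each vertex of degree less than $2$ in $A$, add red edges to new leaves until the degree is $2$. These lie in no triangle and are discarded at the end. Now every vertex of $V$ has equally many red and blue edges.

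At each vertex we will pair the red edges with the blue ones. Every pair gets one port, and every common edge gets a port of its own. Then $A$ and $T$ are matchings on the ports. A vertex with no common edge is called {\bf free}. It has two possible pairings, whereas at other vertices there is no choice.

A triangle of $A\cup T$ is contained neither in $A$ nor in $T$, so it has a red edge and a blue edge. A vertex at which a red and a blue edge of the triangle meet is called its {\bf corner}. A triangle with a common edge has one corner, and any other triangle has two. A triangle is {\bf disabled} if at some corner its two edges are paired. They then share a port, so the triangle is not passable. It suffices to disable all triangles.

We fix the pairings step by step. A vertex is {\bf undecided} until its pairing is fixed, and a triangle is {\bf open} until it is disabled. We maintain the invariant that {\em all corners of open triangles are undecided}. At the start only the vertices that are not free are decided. Such a vertex has at most one red and one blue edge, so the invariant holds.

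\subsection{Cliques on four vertices}

Consider a clique $D$ on four vertices that has no common edge. Its vertices are free, and each vertex $i$ of $D$ has exactly one edge $f_i$ that leaves $D$. No outside vertex is adjacent to three vertices of $D$, since otherwise five vertices would span nine edges of $A\oplus T$. Two such cliques that shared exactly one or two vertices would give a vertex of degree more than $4$. Hence all such cliques are disjoint.

A triangle that meets $D$ either lies in $D$ or consists of edges $ij$, $f_i$, $f_j$. In the second case we call $ij$ {\bf exposed}. Exposed edges are pairwise disjoint, again because no outside vertex has three neighbors in $D$. We will disable all triangles that meet $D$, which preserves the invariant.

Every vertex has one or two edges of each color inside $D$, and there is no blue $4$-cycle. So the red edges of $D$ form a $4$-cycle or a path of length $3$.

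{\it Case 1: a red cycle $(1,2,3,4)$.} The diagonals and the edges $f_i$ are blue. A diagonal is not exposed, as there is no blue triangle. At vertex $i$, pair $(i,i+1)$ with $(i,i+2)$ and pair $(i-1,i)$ with $f_i$, counting modulo $4$. This disables the triangle on $i,i+1,i+2$. If $(i-1,i)$ is exposed, it also disables the outer triangle on that edge.

{\it Case 2: a red path $(1,2,3,4)$.} The edges $13,14,24,f_2,f_3$ are blue, and $f_1,f_4$ are red. We use one of the following two choices.
\begin{center}
\begin{tabular}{c|c|c}
vertex & first choice & second choice\\\hline
$1$ & $\{12,13\}$, $\{f_1,14\}$ & $\{12,14\}$, $\{f_1,13\}$\\
$2$ & $\{12,24\}$, $\{23,f_2\}$ & $\{23,24\}$, $\{12,f_2\}$\\
$3$ & $\{34,13\}$, $\{23,f_3\}$ & $\{23,13\}$, $\{34,f_3\}$\\
$4$ & $\{34,24\}$, $\{f_4,14\}$ & $\{34,14\}$, $\{f_4,24\}$
\end{tabular}
\end{center}
Both choices disable the four triangles inside $D$. The first also disables any outer triangles on $14$ and $23$, and the second any outer triangles on $12$, $34$, $13$ and $24$. Since exposed edges are disjoint, one of the choices handles all of them.

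\subsection{The remaining triangles}

As long as some undecided vertex $v$ has a pairing that disables all open triangles with corner $v$, we fix this pairing. This preserves the invariant. Suppose that no such vertex is left.

Let $v$ be undecided, with red edges $r_1,r_2$ and blue edges $b_1,b_2$. A triangle with corner $v$ is determined by a pair $(r_i,b_j)$. One pairing at $v$ disables the triangles with $i=j$, and the other those with $i\ne j$. So there are open triangles of both kinds, and we get

\begin{fact}\label{rival}
If $v$ is a corner of an open triangle $t$, then $v$ is a corner of another open triangle, which shares an edge at $v$ with $t$.
\end{fact}

\begin{lemma}\label{nocommon}
No open triangle has a common edge.
\end{lemma}

\begin{proof}
Suppose that $vuz$ is open and $uz$ is common. By Fact \ref{rival}, and by the symmetry between $u$ and $z$, there is an open triangle $vux$ with corner $v$ and $x\ne z$. The edges at $u$ are the common edge $uz$, the edge $uv$, and one edge of the color opposite to that of $uv$. The last one must be $ux$, so $u$ is a corner of $vux$. But $u$ is not free, which contradicts the invariant.
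\end{proof}

\begin{lemma}\label{two}
No vertex is a corner of three open triangles.
\end{lemma}

\begin{proof}
Suppose that $v$ is. We can name its four neighbors $p,q,r,s$ so that $vpq$, $vqr$, $vrs$ are open and the edges $vp,vq,vr,vs$ alternate in color. By Lemma \ref{nocommon}, the edge $qr$ has the color of $vq$ or of $vr$. Reversing the order of the names if necessary, we assume that it has the color of $vr$. Then $rs$ has the other color, so $r$ is a corner of $vrs$.

By Fact \ref{rival}, $r$ is a corner of another open triangle. Its two edges at $r$ are either $rs$ and $rq$, or $rv$ and an edge $rx$ with $x\notin\{q,s\}$. In the first case $v,q,r,s$ form a clique. In the second case $x$ is a neighbor of $v$, so $x=p$ and $v,p,q,r$ form a clique. Every edge of this clique lies in an open triangle, so none is common. Hence $v$ has already been decided, which contradicts the invariant.
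\end{proof}

Now every undecided vertex is a corner of exactly two open triangles, and every open triangle has exactly two corners, both undecided. The bipartite graph that joins open triangles to their corners is $2$-regular, so it has a perfect matching. At each undecided vertex we choose the pairing that disables the triangle matched to it. No open triangle remains, and Lemma \ref{wiring} is proved.

\section*{Appendix}

In the semi-streaming model the listed pairs are read in passes, and the memory is limited to $n\log^{O(1)}n$ bits. We assume here that the weights are integers bounded by a polynomial in $n$. For every fixed $\delta>0$, Gamlath, Kale, Mitrovi\'c and Svensson \cite{GKMS} compute in this model, with a constant number of passes, a matching of expected weight at least $1-\delta$ times the maximum.

\begin{corollary}
For every fixed $\eps>0$ there is a semi-streaming algorithm that makes a constant number of passes and returns a tour of expected weight at least $(\frac45-\eps)\opt$.
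\end{corollary}

\begin{proof}
We keep $A$, its wiring and the labels in memory. One pass collects the $O(n)$ weights needed to make $A$ tidy. When a listed pair arrives, the stored data determine the edge it contributes to $G_Q$ or to $G'$. The other $O(n)$ edges of these graphs are generated from $A$, and the weights in $G'$ become integers after doubling. So each of the constantly many uses of Fact \ref{dp} can be replaced with the algorithm of \cite{GKMS}. The errors of the matching computations enter (\ref{round}) and the proof of Theorem \ref{extract} additively, so it suffices that they are bounded in expectation.
\end{proof}

\end{document}
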